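\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cC}{\mathcal C}
\newcommand{\fS}{\mathfrak S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[Closed-Form Solvability of Word Equations]
{Closed-Form Solvability of \\ Word Equations in Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
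A symmetric word equation $S(X,B)=P$ in positive definite matrices always has a positive definite solution, but a formula for it is known only when $S$ is totally decomposable. We prove that no other word admits one. For each $n\geq3$, an $n\times n$ solution can always be obtained by arithmetic, radicals and $n\times n$ eigenvalue problems if and only if $S$ is totally decomposable. Every other word requires eigenvalue problems of size exponential in $n$. The same dichotomy holds for nonsymmetric words when $n\geq4$. We also prove the conjecture of Hillar, Levine and Rhea classifying the word equations solvable by radicals in uniquely divisible groups, and we disprove the conjecture of Armstrong and Hillar that $2\times2$ solutions are unique.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

The scalar equation $bx^s=p$ is solved by extracting one root. Some of its matrix analogues are nearly as simple. If $B$ and $P$ are positive definite, then $XBX=P$ has the solution
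\[X=B^{-1/2}(B^{1/2}PB^{1/2})^{1/2}B^{-1/2}.\]
For the slightly longer equation $XBX^3BX=P$, no formula has been found. In this paper, we determine which equations of this kind have one.

As in \cite{AH}, an \emph{interlaced word} of degree $s\geq1$ is an expression
\begin{equation}\label{word}
W(X,B_i)=C_0XC_1X\cdots C_{s-1}XC_s,
\end{equation}
in which each $C_j$ is a power, possibly empty, of one of the letters $B_1,\ldots,B_k$. Every word in two letters $X,B$ that contains $X$ has this form. A word is \emph{symmetric} if it equals its reversal $W^*$. The subject begins with an existence theorem.

\begin{thm}[Hillar and Johnson \cite{HJ}; see also \cite{AH}]\label{HJthm}
If $S$ is an interlaced symmetric word and $B_i,P$ are real positive definite matrices, then $S(X,B_i)=P$ has a real positive definite solution.
\end{thm}

These equations arose from the Bessis--Moussa--Villani conjecture and a related conjecture on traces of words, which have since been proved by Stahl \cite{Stahl} and by Garbe and Wei \cite{GW}, respectively. Lawson and Lim \cite{LL} showed that the solution is unique in degree at most $5$, and Armstrong and Hillar \cite{AH} showed that it need not be in degree $6$. The latter authors also solved a class of equations explicitly and raised the problem of finding all equations with explicit solutions \cite[Section 5]{AH}. Once powers of letters are treated as letters, the interlaced words in their class are the symmetric members of the following one, which is taken from \cite{HLR}.

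\begin{defn}
The word (\ref{word}) is \emph{totally decomposable} if $XC_1X\cdots C_{s-1}X$ can be obtained from the letter $X$ by finitely many operations
\[V\longmapsto(VC)^{d-1}V,\]
where $d\geq2$ and $C$ is a power, possibly empty, of some $B_i$.
\end{defn}

Hillar, Levine and Rhea studied the problem in \emph{uniquely divisible groups}, those in which each element has exactly one $d$th root for every $d\geq1$. There a solution \emph{in terms of radicals} is an expression in the coefficients, formed from products and rational powers, that solves the equation in every such group.

\begin{conj}[{\cite[Conjecture 1.4]{HLR}}]\label{HLRconj}
The following are equivalent for a word $W(X,B)$ containing $X$.
\begin{enumerate}
\item $W$ is totally decomposable.
\item $W(X,B)=P$ has exactly one solution for all $B,P$ in every uniquely divisible group.
\item $W(X,B)=P$ has a solution for all $B,P$ in every uniquely divisible group.
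\item $W(X,B)=P$ has a solution in terms of radicals.
\end{enumerate}
\end{conj}

They verified this for four infinite families and for words of length at most $10$, and they reduced the general case to a conjecture about curves over finite fields. We give a proof that bypasses that reduction.

\begin{thm}\label{groupthm}
Conjecture \ref{HLRconj} is true.
\end{thm}

Theorem \ref{groupthm} does not answer the question for matrices, where many more operations are available. A matrix formula may involve sums, determinants and individual entries, and it may depend on the size $n$. It may also pass through a larger eigenvalue problem, as when an algebraic Riccati equation is solved by diagonalizing a $2n\times2n$ matrix. The next definition allows all of this. Similar models of computation appear in \cite{BDEG,Duff}.

\begin{defn}
A complex matrix is \emph{$N$-solvable} if its entries lie in a field obtained from $\Q$ in finitely many steps, each adjoining either a radical of any order or a root of a polynomial of degree at most $N$ over the preceding field.
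\end{defn}

Thus anything computed from rational data by arithmetic, radicals and eigenvalues of matrices of size at most $N$ is $N$-solvable. Set
\[D_n=\max\{5,\ n+1,\ 2^{\lfloor n/2\rfloor-1}\}.\]
Our main result is the following dichotomy.

\begin{thm}\label{main}
Fix an interlaced symmetric word $S$ and an integer $n\geq3$.
\begin{enumerate}
\item If $S$ is totally decomposable, then for all rational positive definite $n\times n$ matrices $B_i,P$, the equation $S(X,B_i)=P$ has an $n$-solvable real positive definite solution.
\item Otherwise, for a dense set of rational positive definite $n\times n$ matrices $B_i,P$, no real positive definite solution is $N$-solvable for any $N<D_n$.
\end{enumerate}
\end{thm}

\begin{cor}\label{radcor}
Let $n=3$ or $4$. An interlaced symmetric word equation has a real positive definite solution with entries expressible by radicals, for all rational positive definite $n\times n$ data, if and only if its word is totally decomposable.
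\end{cor}

\begin{proof}
Being $4$-solvable is the same as being expressible by radicals, and $D_3=D_4=5$.
\end{proof}

The dichotomy does not depend on symmetry.

\begin{thm}\label{general}
Fix an interlaced word $W$ and $n\geq4$. If $W$ is totally decomposable, then $W(X,B_i)=P$ has an $n$-solvable solution for all invertible rational $n\times n$ matrices $B_i,P$. Otherwise, for a dense set of such matrices, the equation has complex solutions but none is $N$-solvable for any $N<D_n$.
\end{thm}

We deduce both theorems by finding the symmetric group on $D_n$ letters as a subquotient of the Galois group of the generic equation (Theorem \ref{galoisthm}). Esterov \cite{Esterov} has proved an Abel--Ruffini theorem for polynomial systems with generic coefficients, but it does not apply here, since the coefficients of a word equation are far from independent. Our method is to study the equation near diagonal matrices at which its derivative is singular.

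Finally, we answer negatively the closing conjecture of \cite{AH}, that symmetric word equations in $2\times2$ positive definite matrices have unique solutions.

\begin{thm}\label{twobytwo}
There are real positive definite $2\times2$ matrices $B$ and $P$ for which $X^2(BX)^5BX^2=P$ has at least three real positive definite solutions.
\end{thm}

Section \ref{explicit} solves the totally decomposable equations. Section \ref{galois} contains the Galois theory we need, and Section \ref{reductions} reduces the problem to two letters. In Section \ref{wordpoly} we characterize total decomposability geometrically, and Theorem \ref{groupthm} follows in Section \ref{application}. The proofs of Theorems \ref{main} and \ref{general} occupy Sections \ref{resonances} and \ref{proofs}. Section \ref{small} treats $2\times2$ matrices.

\section{A Class of Explicitly Solvable Equations}\label{explicit}

The positive halves of Theorems \ref{main} and \ref{general} come from the computation in \cite[Section 5]{AH}, which we recall.

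\begin{prop}\label{easy}
If $W$ is totally decomposable and $B_i,P$ are invertible rational $n\times n$ matrices, then $W(X,B_i)=P$ has an $n$-solvable solution. It may be taken real positive definite if $W$ is symmetric and $B_i,P$ are positive definite.
\end{prop}

\begin{proof}
Remove $C_0$ and $C_s$ by replacing $P$ with $C_0^{-1}PC_s^{-1}$. The equation $(VC)^{d-1}V=P$ is equivalent to $(VC)^d=PC$, so it is solved by $V=(PC)^{1/d}C^{-1}$. By Hermite interpolation, $(PC)^{1/d}$ may be taken to be a polynomial in $PC$ with coefficients in the field generated by $d$th roots of its eigenvalues. If $P$ and $C$ are positive definite, these eigenvalues are positive, and their positive roots give the positive definite matrix
\[V=C^{-1/2}(C^{1/2}PC^{1/2})^{1/d}C^{-1/2}.\]
Now repeat with the shorter word $V$.
\end{proof}

\section{Galois Groups of Polynomial Systems}\label{galois}

For finite groups, we write $H\preceq G$ if $H$ is a quotient of a subgroup of $G$. This relation is transitive. The symmetric group on $D$ letters is denoted by $\fS_D$.

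A \emph{system} is an equation $F(x,\theta)=p$, where $F$ is a complex polynomial map, $x$ and $p$ have the same number of coordinates, and $\det\partial_xF\not\equiv0$. A solution is \emph{nonsingular} if this determinant is nonzero there. Take the coordinates of $\theta$ and $p$ to be indeterminates. Then there are finitely many solutions over an algebraic closure of $\C(\theta,p)$. They generate the \emph{splitting field}, whose Galois group we denote by $\Gal(F)$. For each solution $x$, the coordinates of $(x,\theta)$ are algebraically independent, by a count of transcendence degrees. Hence these solutions are nonsingular and are permuted transitively. By the implicit function theorem, their number is at least the number of nonsingular solutions at any complex value of $(\theta,p)$.

We begin with two standard facts. The first says that a Galois group cannot grow under degeneration.

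\begin{lem}\label{degen}
Let $F(x,\theta)=p$ and $F_0(z,\lambda)=b$ be systems, let $K=\C(\lambda,b)$, and let $L$ be the splitting field of $F_0$. Let $\theta(\eps),p(\eps)$ have entries in $K[[\eps]]$. Suppose that for each solution $z$ of $F_0(z,\lambda)=b$, the equation $F(x,\theta(\eps))=p(\eps)$ has a nonsingular solution over $L((\eps))$ whose coefficients generate over $K$ a field containing the coordinates of $z$. Then $\Gal(F_0)\preceq\Gal(F)$.
\end{lem}

\begin{proof}
The group $\Gal(L/K)$ acts coefficientwise on $\Omega=L((\eps))$. It permutes the nonsingular solutions over $\Omega$, and by hypothesis it does so faithfully. Let $t,t'$ be tuples of new indeterminates. Each of these solutions lifts uniquely to a solution of
\[F(x,\theta(\eps)+t)=p(\eps)+t'\]
over $\Omega[[t,t']]$. The parameters of this equation are algebraically independent over $\C$, so together with the lifts they generate a subfield of the splitting field of $F$. The group $\Gal(L/K)$ acts faithfully on this subfield and fixes the parameters. Each of these automorphisms extends to the splitting field.
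\end{proof}

\begin{rem}\label{special}
We often use series that are constant in $\eps$. Suppose that $F_0$ arises from $F$ by specializing the parameters and restricting the unknown to an affine subspace, and that $\det\partial_xF$ does not vanish identically on the restricted family of pairs $(x,\theta)$. Then the generic solutions of $F_0$ are nonsingular for $F$, and so $\Gal(F_0)\preceq\Gal(F)$.
\end{rem}

\begin{lem}\label{arith}
Suppose that $F$ has rational coefficients and $\fS_D\preceq\Gal(F)$, where $D\geq5$. Then there is a set of rational $(\theta,p)$, dense in the real parameter space, for which $F(x,\theta)=p$ has complex solutions but none is $N$-solvable for any $N<D$.
\end{lem}

\begin{proof}
The Galois group $G$ over $\Q(\theta,p)$ contains $\Gal(F)$. The map $(x,\theta)\mapsto(F(x,\theta),\theta)$ is a finite unramified cover over a nonempty Zariski open set. By Hilbert's irreducibility theorem \cite[Chapter 3]{Serre}, the rational points of this set whose fibers have Galois group $G$, with the same transitive action, are dense in the real topology. At such a point, each solution generates a field whose normal closure has group $G$.

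Suppose that a solution is $N$-solvable. Adjoin the necessary roots of unity to its tower and take normal closures. We find that $G$ is a quotient of a group with a normal series whose factors are abelian or are subgroups of powers of $\fS_N$. Every nonabelian simple group $H\preceq G$ therefore satisfies $H\preceq\fS_N$. Taking for $H$ the alternating group on $D$ letters gives $N\geq D$.
\end{proof}

All of our degenerations in Sections \ref{resonances} and \ref{proofs} end at a system of the following kind. Its group is computed by the method of Harris \cite{Harris}, which is to establish double transitivity and then exhibit a transposition.

\begin{prop}\label{full}
Let $g_1,\ldots,g_M\in\C[z_1,\ldots,z_M]$, and suppose that $g_i$ depends on $z_j$ whenever $|i-j|\leq1$. Then the Galois group of
\begin{equation}\label{model}
z_i\bigl(\lambda_i+g_i(z)\bigr)=b_i,\qquad i=1,\ldots,M,
\end{equation}
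over $K=\C(\lambda,b)$ is the full symmetric group on its solutions.
\end{prop}

\begin{proof}
Put $h_i=z_ig_i$ and $\partial_j=\partial/\partial z_j$. Then $\partial_jh_i\neq0$ when $|i-j|=1$, and $\partial_1^2h_1\neq0$.

\emph{Step 1: double transitivity.} Let $z\neq z'$ be solutions and $I=\{i:z_i=z_i'\}$. For $i\notin I$,
\[\lambda_i=-\frac{h_i(z)-h_i(z')}{z_i-z_i'}.\]
Hence $K(z,z')$ is generated over $\C$ by the $z_i$, the $z_i'$ with $i\notin I$, and the $\lambda_i$ with $i\in I$. These $2M$ elements are algebraically independent, since $K$ has transcendence degree $2M$. If $I$ were nonempty, we could choose $i\in I$ and $j\notin I$ with $|i-j|=1$, and $h_i(z)=h_i(z')$ would be a relation among them involving $z_j'$. So $I$ is empty. Thus the coordinates of $(z,z')$ are algebraically independent, and $\lambda,b$ are given by the same rational functions of them for every such pair. Any two ordered pairs of distinct solutions are therefore conjugate over $K$.

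\emph{Step 2: a fold.} Let $\Psi(z,\lambda)=(b,\lambda)$ be the map defined by (\ref{model}). Set $J=\diag(\lambda)+[\partial_jh_i]$ and $\delta=\det J$. We claim that $\delta$ is irreducible. It has degree one in each $\lambda_i$, and the coefficient of $\lambda_1\cdots\lambda_M$ is $1$, so a proper factorization would split the $\lambda_i$ into two nonempty sets. Choose adjacent $i,j$ in different sets. The coefficient of $\prod_{l\neq i,j}\lambda_l$ in $\delta$ is
\[(\lambda_i+\partial_ih_i)(\lambda_j+\partial_jh_j)-\partial_jh_i\,\partial_ih_j.\]
This is not the product of a polynomial in $\lambda_i$ and one in $\lambda_j$, which proves the claim.

Consequently, the principal minors $\partial\delta/\partial\lambda_i$ are all nonzero at a general point of $\Sigma=\{\delta=0\}$. There $J$ has corank one and $\adj J=v\ell^T$, where the right and left null vectors $v$ and $\ell$ have no zero entries.

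The derivative of $\delta$ along $(v,0)$ is a nonzero multiple of
\[\eta=\sum_j(\adj J)_{j1}\,\partial_j\delta.\]
To see that $\eta\not\equiv0$ on $\Sigma$, fix $z$ with $\partial_1^2h_1(z)\neq0$, put $\lambda_2=\cdots=\lambda_M=\tau$, and determine $\lambda_1$ from $\delta=0$. As $\tau\to\infty$, the number $\lambda_1$ stays bounded and $\eta/\tau^{2M-2}\to\partial_1^2h_1(z)$.

So at a general point of $\Sigma$, the kernel of $d\Psi$ is transverse to $\Sigma$. Thus $\Psi$ has a fold there: in suitable local coordinates, it squares one coordinate and preserves the others. The closure of $\Psi(\Sigma)$ is then an irreducible hypersurface, with reduced equation $t(b,\lambda)=0$. At a general point its tangent space is the image of $d\Psi$, which is annihilated by $\sum_i\ell_i(db_i-z_i\,d\lambda_i)$. Writing partial derivatives as subscripts, we conclude that the fold point satisfies
\begin{equation}\label{conormal}
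t_{b_i}\neq0,\qquad z_i=-t_{\lambda_i}/t_{b_i},\qquad i=1,\ldots,M.
\end{equation}

\emph{Step 3: a transposition.} A small loop around a general point of $\{t=0\}$ exchanges the two solutions near the fold. We must show that it fixes all others, including any that tend to infinity. Take $t$ as one of the local coordinates. Each solution is a Puiseux series in $t$, possibly with negative exponents, whose coefficients are analytic in the remaining coordinates.

Let $z$ be a solution moved by the loop. If all of its exponents were $0$ or at least $1$, then $z$ and $\partial z/\partial b=J^{-1}$ would be bounded. The matrix $J$ would be invertible in the limit, and $z$ would be analytic. Hence some coordinate $\varphi$ of $z$ has least nonzero exponent $\alpha<1$. At a general point, $\partial\varphi/\partial t$ has exact order $t^{\alpha-1}$. It dominates the derivatives in the remaining coordinates, which are $O(|t|^{\min(\alpha,0)})$. On the other hand, differentiating (\ref{model}) gives $\partial z/\partial\lambda_i=-z_i\,\partial z/\partial b_i$. Therefore
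\[z_i=-\varphi_{\lambda_i}/\varphi_{b_i}\longrightarrow-t_{\lambda_i}/t_{b_i}\qquad\text{as }t\to0.\]
By (\ref{conormal}), $z$ is one of the two solutions near the fold.

The Galois group is thus doubly transitive and contains a transposition, so it is the full symmetric group.
\end{proof}

\section{Reductions}\label{reductions}

Let $f(X,A)$ be a polynomial in two noncommuting letters. We write $G^1_n(f)$ for the Galois group of $f(X,A)=P$, where $A$ is diagonal and $X,P$ are arbitrary $n\times n$ matrices. If $f$ equals its reversal $f^*$, we write $G^2_n(f)$ for the group obtained when $X$ and $P$ are complex symmetric matrices.

For a word of degree $s$, the derivative in $X$ is multiplication by $s$ when every letter is the identity. So word equations are systems, and Remark \ref{special} applies to any subfamily containing that point. Restricting to symmetric matrices, or to direct sums with the $1\times1$ identity, gives
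\begin{equation}\label{mono}
G_n^2(W)\preceq G_n^1(W),\qquad G^\kappa_{n-1}(W)\preceq G^\kappa_n(W)\quad(\kappa=1,2),
\end{equation}
whenever these groups are defined.

Given the word (\ref{word}), choose an integer $q$ larger than all of its exponents and substitute $B_i=A^{q^i}$, with $A$ diagonal. Distinct factors $C_j$ remain distinct. Since total decomposability depends only on which of $C_1,\ldots,C_{s-1}$ are equal, it is unaffected, and symmetric words remain symmetric. Absorbing the outer factors into $P$, we arrive at a word
\begin{equation}\label{core}
W(X,A)=XA^{a_1}X\cdots A^{a_{s-1}}X.
\end{equation}
By Remark \ref{special}, its group $G^1_n$ is a subquotient of the Galois group of the original equation. For a symmetric word, its group $G_n^2$ is likewise a subquotient of the Galois group of the original equation in symmetric matrices. It is therefore enough to treat words of the form (\ref{core}).

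\section{The Word Polynomial}\label{wordpoly}

For the word (\ref{core}), put $\beta_0=0$, $\beta_j=a_1+\cdots+a_j$ and $\beta=\beta_{s-1}$. The \emph{word polynomial}, introduced in \cite{HLR}, is
\[Q(x,y)=Q_W(x,y)=\sum_{j=0}^{s-1}x^jy^{\beta_j}.\]
By a \emph{component} of $Q$ we mean an irreducible component of its zero set in the group $\T=(\C^*)^2$. We call an irreducible curve in $\T$ a \emph{coset} if it is a translate of a subgroup. Equivalently, it has an equation $x^py^q=\gamma$ with $p,q$ coprime.

\begin{ex}
The word $XAXAX$ has $Q=1+xy+x^2y^2$, whose two components are cosets. The word $X^2AX$ has $Q=1+x+x^2y$, whose only component is not a coset.
\end{ex}

As a polynomial in $x$ over $\C[y^{\pm1}]$, $Q$ has constant coefficient $1$ and a monomial as leading coefficient. Its irreducible factors may be normalized to have the same two properties, so their degrees in $x$ are positive and do not drop at $y=1$. Now $Q(x,1)=1+x+\cdots+x^{s-1}$ has simple roots. It follows that $Q$ is squarefree, and that each component contains a point $(\zeta,1)$ at which $\zeta^s=1$ and $\partial Q/\partial x\neq0$.

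We need a classical fact about sums of sets of integers; compare de Bruijn \cite{dB}. The short proof is included for completeness.

\begin{lem}\label{tiling}
Let $U,T$ be sets of nonnegative integers such that addition is a bijection from $U\times T$ to $\{0,\ldots,s-1\}$. Suppose that $1\in U$, and let $d$ be the least positive integer outside $U$. Then $T\subseteq d\Z$, and $U$ is a union of blocks $\{ld,\ldots,ld+d-1\}$. In particular, $d$ divides $s$.
\end{lem}

\begin{proof}
The case $d=s$ is clear. Otherwise, $d$ is the least positive element of $T$. Assume that both assertions hold below $ld$, where $d\leq ld<s$, and write $ld=u+t$ with $u\in U$ and $t\in T$.

If $t>0$, then $t$ and $u$ are multiples of $d$, and $ld+i=(u+i)+t$ is the representation of $ld+i$ for $0\leq i<d$. So the block at $ld$ misses $U$, and only its first element can lie in $T$.

If $t=0$, then $ld\in U\setminus T$, and $ld+d$ is represented by the pair $(ld,d)$. In particular, $ld+d<s$. Let $0<i<d$. Then $ld+i\notin T$, since otherwise $(d-i,ld+i)$ would also represent $ld+d$. Thus $ld+i=u'+t'$ with $t'<ld$. If $t'>0$, then $(u'-i,t')$ would be a second representation of $ld$. Hence the block at $ld$ lies in $U$ and misses $T$.
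\end{proof}

\begin{prop}\label{cosets}
If every component of $Q_W$ is a coset, then $W$ is totally decomposable.
\end{prop}

\begin{proof}
We use induction on $s$, the case $s=1$ being trivial. By hypothesis, $Q$ is a product of binomials $1-\gamma x^py^q$ with $p\geq1$. Grouping them by slope $e=q/p$, write
\[Q(x,y)=\prod_eF_e(xy^e),\qquad F_e\in\C[t],\quad F_e(0)=1.\]
Fix $e$ and give $x^iy^j$ the weight $j-ei$. The part of $Q$ of least weight is a monomial multiple of $F_e(xy^e)$, since each binomial of another slope contributes a single term. All nonzero coefficients of $Q$ equal $1$, so the same is true of $F_e$.

Let $U_e$ be the set of exponents of $F_e$. Setting $y=1$ shows that addition is a bijection from $\prod_eU_e$ to $\{0,\ldots,s-1\}$. If $j=\sum_ej_e$ with $j_e\in U_e$, then $\beta_j=\sum_ee\,j_e$. Let $a$ be the slope with $1\in U_a$, and apply Lemma \ref{tiling} to $U_a$ and the sum of the other sets. We obtain a divisor $d\geq2$ of $s$ such that $\beta_{ld+i}=\beta_{ld}+ai$ for $0\leq i<d$. In other words, $a_j=a$ whenever $d\nmid j$. Thus $W=W'(V,A)$, where
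\[V=(XA^a)^{d-1}X,\qquad W'=XA^{a_d}XA^{a_{2d}}\cdots A^{a_{s-d}}X.\]
As observed in \cite{HLR}, and as is immediate from the definition,
\[Q_W(x,y)=Q_V(x,y)\,Q_{W'}(x^dy^{(d-1)a},y).\]
The substitution in the last factor is a surjective homomorphism $\T\to\T$ with finite kernel. Each component of $Q_{W'}$ is therefore the image of a component of $Q_W$, and so is a coset. By induction $W'$ is totally decomposable, and hence so is $W$.
\end{proof}

Call $(x,y)\in\T$ \emph{independent} if $x^py^q\neq1$ for all integer pairs $(p,q)\neq(0,0)$.

\begin{cor}\label{point}
Suppose that $W$ is not totally decomposable. Then $Q$ has a component $\cC$ that is not a coset, containing an independent point $(x,y)$ at which $\partial Q/\partial x\neq0$. If $W\neq W^*$, we may also require that $Q(x^{-1},y^{-1})\neq0$.
\end{cor}

\begin{proof}
If $W=W^*$, take any component that is not a coset. Suppose that $W\neq W^*$. The polynomials $Q$ and $Q_{W^*}=x^{s-1}y^\beta Q(x^{-1},y^{-1})$ are distinct, but have the same degree and constant coefficient in $x$. So $Q$ does not divide $Q_{W^*}$. Being squarefree, $Q$ has a component $\cC$ on which $Q_{W^*}$ does not vanish identically. If $\cC$ were a coset $x^py^q=\gamma$, then $|\gamma|=1$, because $\cC$ contains a point $(\zeta,1)$. The curve $\cC^{-1}$ would be the complex conjugate of $\cC$, and hence a component of the real polynomial $Q$. This contradicts the choice of $\cC$.

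In both cases, each equation $x^py^q=1$ has finitely many solutions on $\cC$. Thus the required conditions exclude only countably many points of $\cC$.
\end{proof}

\section{An Application to Uniquely Divisible Groups}\label{application}

The unsolvable equations of \cite{HLR} are found in a metabelian group built from finite groups. We also use a metabelian group, but Corollary \ref{point} lets us construct it over $\C$.

\begin{proof}[Proof of Theorem \ref{groupthm}]
The formula $V=(PC)^{1/d}C^{-1}$ of Section \ref{explicit} shows that (1) implies (2) and (4), and each of these implies (3). Suppose that $W$ is not totally decomposable. We may assume that it has the form (\ref{core}). Take an independent zero $(x,y)$ of $Q$, fix logarithms of $x$ and $y$, and set
\[T=\{\exp(u\log x+v\log y):u,v\in\Q\},\qquad
G=\left\{\begin{bmatrix}t&z\\0&1\end{bmatrix}:t\in T,\ z\in\C\right\}.\]
Independence gives $T\cong\Q^2$. Write $(t,z)$ for the displayed matrix. Then
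\[(t,z)^d=\bigl(t^d,(1+t+\cdots+t^{d-1})z\bigr),\]
and the sum is nonzero because $T$ is torsion-free. So $G$ is uniquely divisible. With $A=(y,0)$, we have
\[W\bigl((t,z),A\bigr)=\bigl(t^sy^\beta,\,Q(t,y)z\bigr).\]
If this equals $P=(x^sy^\beta,1)$, then $t=x$ and $0=Q(x,y)z=1$. Hence (3) fails.
\end{proof}

\section{Equations Near a Resonance}\label{resonances}

In this section, $f(X,A)$ is any polynomial in two noncommuting letters. For $\chi=(x,y)$ and $\chi'=(x',y')$ in $\C^2$, define $\Delta(\chi,\chi')$ by
\[f\left(\begin{bmatrix}x&1\\0&x'\end{bmatrix},\begin{bmatrix}y&0\\0&y'\end{bmatrix}\right)
=\begin{bmatrix}f(\chi)&\Delta(\chi,\chi')\\0&f(\chi')\end{bmatrix}.\]
Let $\chi_i=(x_i,y_i)$ for $1\leq i\leq n$, and let $A=\diag(y_i)$. The derivative of $X\mapsto f(X,A)$ at $\diag(x_i)$ multiplies the $(i,j)$ entry by $\Delta(\chi_i,\chi_j)$. We eliminate entries on which it is invertible, as in the Lyapunov--Schmidt method.

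Let $\Gamma$ be a simple graph on $\{1,\ldots,n\}$. Call $(\chi_1,\ldots,\chi_n)$ \emph{admissible} for $\Gamma$ if $\Delta(\chi_i,\chi_j)\neq0$ whenever $i,j$ are not adjacent, including when $i=j$. Regard the entries $z_{ij}$ of $X$ in adjacent positions as small free variables. Near an admissible tuple, the implicit function theorem determines the other entries uniquely, as analytic functions of $z$ and the $\chi_i$, from two requirements: $X$ is close to $\diag(x_i)$, and $f(X,A)$ agrees with $\diag(f(\chi_i))$ in all nonadjacent positions. We denote the entries of $f(X,A)$ in adjacent positions by
\[\Phi_{ij}=\Delta(\chi_i,\chi_j)z_{ij}+O(|z|^2).\]
By uniqueness, this construction respects direct sums, conjugation by diagonal matrices and, if $f=f^*$, transposition. By the Schur complement formula, a nonsingular solution of the reduced equations $\Phi_{ij}=P_{ij}$ gives a nonsingular solution of $f(X,A)=P$. If $f=f^*$, the same holds within symmetric matrices.

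When $\Gamma$ is a single edge, diagonal conjugation shows that the diagonal entries of $X$ depend on $z$ only through $u=z_{12}z_{21}$, and that
\[\Phi_{12}=z_{12}\,\rho(u),\qquad\rho(0)=\Delta(\chi_1,\chi_2),\]
for a power series $\rho$.

\begin{defn}
A pair $(\chi,\chi')$ is a \emph{resonance} if $\Delta(\chi,\chi')=0$, the numbers $\Delta(\chi,\chi)$ and $\Delta(\chi',\chi')$ are nonzero, and $\Delta$ has nonzero gradient in each of its two arguments at $(\chi,\chi')$. Its \emph{order} is the order of vanishing of the corresponding series $\rho$ at $u=0$.
\end{defn}

Fix a resonance of finite order $r$, so that $\rho(u)=cu^r+\cdots$ with $c\neq0$. We treat two cases together:
\begin{equation}\label{cases}
\kappa=1\ \text{ and }\ \Delta(\chi',\chi)\neq0,\qquad\text{or}\qquad\kappa=2\ \text{ and }\ f=f^*.
\end{equation}
Our first degeneration uses a complete bipartite graph.

\begin{prop}\label{block}
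Let $n=p+q$ with $p,q\geq1$. For a $p\times q$ matrix $Z$, let $Z^\sharp$ be $Z^T$ if $\kappa=2$, and let it be any fixed complex $q\times p$ matrix if $\kappa=1$. Then the Galois group of
\begin{equation}\label{blockeq}
\Lambda Z+Z\Lambda'+Z(Z^\sharp Z)^r=H,
\end{equation}
with diagonal parameters $\Lambda,\Lambda'$, is a subquotient of $G_n^\kappa(f)$.
\end{prop}

\begin{proof}
Let $\Gamma$ be complete bipartite, with parts $I,J$ of sizes $p,q$. The tuple equal to $\chi$ on $I$ and to $\chi'$ on $J$ is admissible. Write $Z$ and $Z'$ for the $I\times J$ and $J\times I$ blocks of $X$. We claim that at this tuple
\begin{equation}\label{blockformula}
\Phi_{IJ}=Z\rho(Z'Z).
\end{equation}
Both sides are equivariant under conjugation by $GL_p\times GL_q$, the left side by uniqueness. So are their homogeneous parts, which are polynomial maps. By the direct sum property, these parts agree when $Z$ and $Z'$ are rectangular diagonal matrices. The conjugates of such pairs are dense, and (\ref{blockformula}) follows.

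Choose $v,v'\in\C^2$ so that the derivatives of $\Delta$ at $(\chi,\chi')$ along $(v,0)$ and $(0,v')$ both equal $c$. Put
\[\chi_i=\chi+\eps^{2r}\Lambda_{ii}v\quad(i\in I),\qquad
\chi_j=\chi'+\eps^{2r}\Lambda'_{jj}v'\quad(j\in J),\]
and replace $(Z,Z')$ by $(\eps Z,\eps Z')$. Moving the $\chi_i$ changes the nonlinear terms of $\Phi$ by $O(\eps^{2r+2})$. Hence
\begin{align*}
\Phi_{IJ}&=c\,\eps^{2r+1}\bigl(\Lambda Z+Z\Lambda'+Z(Z'Z)^r+O(\eps)\bigr),\\
\Phi_{JI}&=\eps\bigl(\Delta(\chi',\chi)Z'+O(\eps)\bigr),
\end{align*}
where the error terms are power series in $\eps$ with polynomial coefficients.

Let $P(\eps)$ agree with $\diag(f(\chi_i))$ in nonadjacent positions, and let $P_{IJ}=c\eps^{2r+1}H$. If $\kappa=2$, put $P_{JI}=P_{IJ}^T$ and $Z'=Z^T$. If $\kappa=1$, put $P_{JI}=\eps\Delta(\chi',\chi)Z^\sharp$. After division by the displayed powers of $\eps$, the reduced equations at $\eps=0$ are (\ref{blockeq}) and $Z'=Z^\sharp$. Each generic solution $Z$ of (\ref{blockeq}) is nonsingular. By Hensel's lemma it lifts to a nonsingular power series solution of $f(X,A(\eps))=P(\eps)$ with $X_{IJ}=\eps Z+O(\eps^2)$. Now apply Lemma \ref{degen}.
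\end{proof}

\begin{cor}\label{star}
For $n\geq2$, we have $\fS_D\preceq G^\kappa_n(f)$ with $D=1+\kappa r(n-1)$.
\end{cor}

\begin{proof}
Take $p=1$ and $\Lambda=0$, and if $\kappa=1$ let $Z^\sharp$ be a column of ones. Then (\ref{blockeq}) is (\ref{model}) with $M=n-1$ and $g_i=(z_1^\kappa+\cdots+z_M^\kappa)^r$. Let $b=0$, and let the $\lambda_i$ be distinct and nonzero. One solution is $z=0$. Another $\kappa rM$ are obtained by taking $z_i^{\kappa r}=-\lambda_i$ for one $i$ and the other coordinates zero. At each of these points, the Jacobi matrix is triangular after reordering and has nonzero diagonal. So there are at least $D$ generic solutions, and Proposition \ref{full} applies.
\end{proof}

Our second degeneration uses a path, and it is the source of the exponential bound. Let $\mathcal V$ be the set of tuples with $\Delta(\chi_i,\chi_j)=0$ whenever $i$ is odd and $|i-j|=1$. By the gradient condition, these $n-1$ equations have independent differentials at the alternating tuple $\chi^0=(\chi,\chi',\chi,\ldots)$. Thus $\mathcal V$ is a manifold near $\chi^0$. Define
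\[\nu_1=1,\qquad\nu_2=1+\kappa,\qquad\nu_n=\nu_{n-1}+\kappa\nu_{n-2}.\]

\begin{prop}\label{path}
Suppose that $r=1$, and that none of the functions $\Delta(\chi_i,\chi_j)$ with $|i-j|\geq2$ vanishes identically on $\mathcal V$ near $\chi^0$. Then $\fS_{\nu_n}\preceq G^\kappa_n(f)$.
\end{prop}

\begin{proof}
Let $\Gamma$ be the path whose $e$th edge joins $e$ and $e+1$. If this edge has odd endpoint $i$ and even endpoint $j$, write $z_e=z_{ij}$, $z_e'=z_{ji}$, $u_e=z_ez_e'$, $\Phi_e=\Phi_{ij}$ and $\Delta_e=\Delta(\chi_i,\chi_j)$. Diagonal conjugation scales the $z_e$ independently and the $z_e'$ by the inverse factors. Hence, at an admissible tuple,
\[\Phi_e=z_e\Bigl(\Delta_e+\sum_lc_{el}u_l+O(|u|^2)\Bigr).\]
To compute $c_{el}$, we may set the variables on all edges other than $e,l$ equal to zero. By the direct sum property, $c_{el}=0$ if $|e-l|\geq2$. If $|e-l|\leq1$, then $c_{el}$ is the corresponding coefficient for the path on two or three vertices formed by $e$ and $l$. This short path is complete bipartite, and the restriction of $\chi^0$ is admissible for it. So $c_{el}$ extends analytically to $\chi^0$, where it equals $c$ by (\ref{blockformula}).

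By hypothesis, there are admissible tuples $\chi^1\in\mathcal V$ arbitrarily close to $\chi^0$. Choose one so close that $c_{el}\neq0$ for $|e-l|\leq1$ and the $d\Delta_e$ are independent. If $\kappa=1$, we also require $\Delta(\chi_j,\chi_i)\neq0$ for $i$ odd and $j$ adjacent to $i$. Choose vectors $v_l$ at $\chi^1$ dual to the $d\Delta_e$. Move the tuple to $\chi^1+\eps^2\sum_l\lambda_lv_l$, and multiply all edge variables by $\eps$. Then
\[\Phi_e=\eps^3\Bigl(z_e\bigl(\lambda_e+\sum_lc_{el}z_lz_l'\bigr)+O(\eps)\Bigr).\]
Prescribe $\Phi_e=\eps^3b_e$. As in Proposition \ref{block}, put $z_e'=z_e$ if $\kappa=2$; if $\kappa=1$, choose the opposite entries of $P$ so that $z_e'=1$ at $\eps=0$. Hensel's lemma and Lemma \ref{degen} show that the Galois group of
\[z_e\Bigl(\lambda_e+\sum_lc_{el}z_l^\kappa\Bigr)=b_e,\qquad e=1,\ldots,n-1,\]
is a subquotient of $G_n^\kappa(f)$. It is a full symmetric group by Proposition \ref{full}.

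To count solutions, take $b=0$ and $\lambda$ general. For each set $E$ of pairwise disjoint edges, there are $\kappa^{|E|}$ solutions with $z_e^\kappa=-\lambda_e/c_{ee}$ on $E$ and $z_e=0$ elsewhere. At such a point, each row of the Jacobi matrix outside $E$ has exactly one nonzero entry, on the diagonal, and the block on $E$ is diagonal and invertible. These solutions are therefore nonsingular, and their number is $\sum_E\kappa^{|E|}=\nu_n$.
\end{proof}

The following consequence will let us handle resonances of higher order.

\begin{cor}\label{power}
Let $f_m=X^m+AX+XA$, where $m\geq3$. Then $\fS_{2^{n-1}}\preceq G^2_n(f_m)$.
\end{cor}

\begin{proof}
Here $\Delta(\chi,\chi')=h(x,x')+y+y'$, where $h(x,x')=\sum_{i=0}^{m-1}x^i(x')^{m-1-i}$. The points $\chi=(1,0)$ and $\chi'=(1,-m)$ form a resonance, with $\Delta(\chi,\chi)=m$ and $\Delta(\chi',\chi')=-m$. For a single edge, write the diagonal entries of $X$ as $1+\alpha$ and $1+\alpha'$. The diagonal equations give
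\[m\alpha+\tbinom m2u=O(u^2),\qquad-m\alpha'+\tbinom m2u=O(u^2).\]
Thus $\alpha+\alpha'=O(u^2)$, and
\[\rho(u)=\tbinom m2(\alpha+\alpha')+\tbinom m3u+O(u^2)=\tbinom m3u+O(u^2).\]
So the order is $1$. The variety $\mathcal V$ is an affine space with coordinates $x_1,\ldots,x_n,y_1$, on which $y_{i+1}=-y_i-h(x_i,x_{i+1})$. If $|i-j|\geq2$, the monomial $x_ix_j^{m-2}$ occurs in $h(x_i,x_j)$ and not in $y_i+y_j$. Hence Proposition \ref{path} applies with $\kappa=2$, and in this case $\nu_n\geq2^{n-1}$ by induction.
\end{proof}

\section{The Galois Group of a Word Equation}\label{proofs}

We return to the word (\ref{core}), for which
\[\Delta(\chi,\chi')=(x')^{s-1}(y')^\beta\,Q(x/x',y/y').\]
If $Q(x,y)=0$ and $\partial Q/\partial x\neq0$ at a point $(x,y)\in\T$, then $\chi=(x,y)$ and $\chi'=(1,1)$ form a resonance. Its order can be infinite. This happens for $W=X^2$ and $x=-1$, because every $2\times2$ matrix of trace $0$ and determinant $-1$ squares to the identity. The key to the main theorem is that it cannot happen at an independent point.

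\begin{lem}\label{finite}
If $(x,y)$ is independent, then this resonance has finite order.
\end{lem}

\begin{proof}
Let
\[X=\begin{bmatrix}\xi&z\\z'&\eta\end{bmatrix},\qquad A=\begin{bmatrix}y&0\\0&1\end{bmatrix},\qquad u=zz'.\]
The entry $W_{22}$ of $W(X,A)$ is a polynomial in $\xi,\eta,u$, and it equals $\eta^s$ when $u=0$. Also $W_{12}=zR(\xi,\eta,u)$, where the polynomial $R$ is homogeneous of degree $s-1$ if $u$ is given degree $2$. When $\det X=0$, we have $XA^aX=\Tr(XA^a)X$. Therefore
\begin{equation}\label{top}
R(\xi,\eta,\xi\eta)=\prod_{j=1}^{s-1}(y^{a_j}\xi+\eta).
\end{equation}

Let $\xi(u),\eta(u)$ be the analytic functions with $\xi(0)=x$ and $\eta(0)=1$ along which $W_{11}=x^sy^\beta$ and $W_{22}=1$. By definition, $\rho(u)=R(\xi(u),\eta(u),u)$. Suppose that $\rho\equiv0$. Then $W(X,A)$ is triangular with constant determinant, so $\det X$ is constant, and $u=\xi(u)\eta(u)-x$. In particular, the germ $(\xi(u),\eta(u))$ is not constant.

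This germ lies in the zero set of $R(\xi,\eta,\xi\eta-x)$, a polynomial whose part of highest degree is (\ref{top}). Its Zariski closure is thus a curve $E(\xi,\eta)=0$, where $E$ is an irreducible factor of that polynomial. After scaling, the part of $E$ of highest degree is
\[\prod_{j\in J}(y^{a_j}\xi+\eta)\]
for some set $J$ of size $e\geq1$. Moreover, $W_{22}(\xi,\eta,\xi\eta-x)=1$ on the whole curve.

Now intersect the curve with the hyperbola $\xi\eta=x$. The polynomial $\eta^eE(x/\eta,\eta)$ is monic of degree $2e$, and its constant term is
\[x^e\prod_{j\in J}y^{a_j}.\]
Each of its roots gives a point of the curve with $u=0$, so each root satisfies $\eta^s=W_{22}=1$. The constant term is therefore a root of unity. This contradicts independence.
\end{proof}

\begin{thm}\label{galoisthm}
Let $W$ be a word of the form (\ref{core}) that is not totally decomposable. Then $\fS_{D_n}\preceq G_n^1(W)$ for $n\geq4$. If $W$ is symmetric, then $\fS_{D_n}\preceq G_n^2(W)$ for $n\geq3$.
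\end{thm}

\begin{proof}
Put $\kappa=2$ if $W$ is symmetric, and $\kappa=1$ otherwise. By (\ref{mono}), it suffices to treat $G_n^\kappa(W)$. Choose $\cC$ and $(x,y)$ as in Corollary \ref{point}. The resulting resonance satisfies (\ref{cases}), and it has finite order $r$ by Lemma \ref{finite}. Set $m=\kappa r+1$.

Suppose first that $m\geq3$, as is always the case for symmetric words. Corollary \ref{star} gives $\fS_{2n-1}\preceq G_n^\kappa(W)$, and $2n-1\geq\max\{5,n+1\}$ for $n\geq3$. For the exponential bound, apply Proposition \ref{block} with $p=q=\lfloor n/2\rfloor$, taking $Z^\sharp$ to be the identity if $\kappa=1$. When $\Lambda'=\Lambda$ and $Z,H$ are symmetric, (\ref{blockeq}) becomes
\[Z^m+\Lambda Z+Z\Lambda=H.\]
The Jacobian of (\ref{blockeq}) does not vanish identically on this subfamily, since at $Z=0$ it equals $\prod_{i,j}(\Lambda_{ii}+\Lambda_{jj})$. By Corollary \ref{power}, Remark \ref{special} and (\ref{mono}),
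\[\fS_{2^{p-1}}\preceq G_p^2(f_m)\preceq G^\kappa_{2p}(W)\preceq G^\kappa_n(W).\]

It remains to consider $m=2$, so that $\kappa=r=1$. We verify the hypothesis of Proposition \ref{path}. Since $(x,y)$ is a smooth point of $Q=0$, the variety $\mathcal V$ agrees near $\chi^0$ with the set of tuples in $\T^n$ for which $\chi_i/\chi_j\in\cC$ whenever $i$ is odd and $|i-j|=1$. Using $\chi_1$ and these quotients as coordinates, we identify this set with the irreducible variety $\T\times\cC^{n-1}$. Suppose that $Q(\chi_i/\chi_j)$ vanishes on it for some $|i-j|\geq2$. Varying two consecutive quotients between $i$ and $j$ and fixing the others, we see that $Q$ vanishes on a translate of $\cC\cC^{-1}$. The closure of $\cC\cC^{-1}$ is then an irreducible curve, so it equals $\mathcal H=\cC g^{-1}$ for any $g\in\cC$. It follows that $\mathcal H\mathcal H^{-1}\subseteq\mathcal H$. Thus $\mathcal H$ is a subgroup and $\cC$ is a coset, a contradiction.

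Proposition \ref{path} now gives $\fS_{\nu_n}\preceq G_n^1(W)$, where $\nu_1,\nu_2,\ldots$ is the Fibonacci sequence $1,2,3,5,8,\ldots$. For $n\geq4$ we have $\nu_n\geq n+1\geq5$, and $\nu_n\geq2\nu_{n-2}$ gives $\nu_n\geq2^{\lfloor n/2\rfloor}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{general}]
Totally decomposable words are covered by Proposition \ref{easy}. For any other word, Theorem \ref{galoisthm} and Section \ref{reductions} show that $\fS_{D_n}$ is a subquotient of the Galois group of the word equation. Here $X$, $B_i$ and $P$ range over symmetric matrices for Theorem \ref{main}, and over all matrices for Theorem \ref{general}. Positive definiteness and invertibility are open conditions in the respective real parameter spaces, so both theorems follow from Lemma \ref{arith}.
\end{proof}

\section{Equations in $2\times2$ Matrices}\label{small}

The groups constructed above are too small to give an obstruction when $n=2$. Individual equations can still be studied by letting $B$ degenerate to a projection. The real positive definite matrices of determinant $1$ are
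\[M(a,\xi)=\begin{bmatrix}a&\xi a\\\xi a&\xi^2a+a^{-1}\end{bmatrix},\qquad a>0,\quad\xi\in\mathbb R.\]
Throughout this section, $\gamma=1+\xi^2$ and $B=\diag(1,\eps)$.

\begin{ex}\label{quintic}
The equation $S=XBX^3BX=P$, singled out in \cite{AH} and \cite{HLR}, cannot be solved by radicals even for $n=2$. For $X=M(a,\xi)$ and $\eps=0$, we have
\[S_{11}=\gamma^2a^5+\xi^2a^3,\qquad S_{12}/S_{11}=\xi.\]
The two nonzero critical points of this quintic in $a$ are simple and have distinct nonzero critical values. So the Galois group of the displayed system is transitive of degree $5$ and contains a transposition, and it is therefore $\fS_5$. For general symmetric $X$, we have $\det S=\eps^2(\det X)^5$. Prescribe generic values of $P_{11}$ and $P_{12}/P_{11}$, and put $\det P=\eps^2$. The five solutions then lift to nonsingular power series solutions with $\det X=1$. By Lemmas \ref{degen} and \ref{arith}, there are rational positive definite $B,P$ for which the positive definite solution is not expressible by radicals. \qed
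\end{ex}

The same degeneration produces multiple solutions.

\begin{proof}[Proof of Theorem \ref{twobytwo}]
Let $X$ be the positive definite square root of $Y=M(a,\xi)$, so that $X=(Y+I)/\sqrt{\Tr Y+2}$. Let $S=X^2(BX)^5BX^2$. At $\eps=0$ we have $S=(X_{11})^5\,YBY$, and hence $S_{12}/S_{11}=\xi$ and
\[S_{11}=h(a):=\frac{a^2(a+1)^5}{(\gamma a+a^{-1}+2)^{5/2}}.\]
Take $\xi=100$. The function $h$ tends to $0$ as $a\to0$ and to $\infty$ as $a\to\infty$, but at $a=1/20$,
\[\frac{ah'(a)}{h(a)}=2+\frac5{21}-\frac52\cdot\frac{9601}{10441}<0.\]
So $h$ has a regular value $p>0$ with at least three preimages. At the corresponding points, the map $(a,\xi)\mapsto(S_{11},S_{12}/S_{11})$ has nonzero Jacobian. By the implicit function theorem, for small $\eps>0$ there are still three distinct matrices $X$ with $S_{11}=p$ and $S_{12}=100p$. All three give $\det S=\eps^6$, so they give the same positive definite matrix $P=S$.
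\end{proof}

We have not decided whether Theorem \ref{main} holds for $n=2$, or whether Theorem \ref{general} holds for $n=2,3$. Example \ref{quintic} suggests that the smallest size already suffices.

\begin{conj}
If an interlaced word is not totally decomposable, then its generic equation in $2\times2$ matrices has a nonsolvable Galois group.
\end{conj}

\end{document}
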